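\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dM}{\partial M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A Short Proof of Finite Boundary Regularity for Conformally Compact Einstein 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a $4$-dimensional Einstein metric with a $C^2$ conformal compactification and a $C^{m,\alpha}$ boundary metric, $m\ge2$, has a $C^{m,\alpha}$ compactification with the same boundary metric. The defining function of a scalar-flat compactification is used as a coordinate, and the problem splits into scalar Neumann and Dirichlet problems that are treated one after another. The proof needs no assumption on the scalar curvature, and it applies equally to $W^{2,p}$ compactifications with $p>4$.
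\end{abstract}

\section{Introduction}\label{sect1}

Fefferman and Graham \cite{FG} introduced conformally compact Einstein metrics in order to study a conformal manifold through a Riemannian manifold of one more dimension. Using this correspondence requires knowing how much of the regularity of the conformal manifold passes to the Einstein metric.

Let $\overline M$ be a smooth compact connected $4$-manifold with interior $M$ and boundary $\dM\neq\emptyset$. A \emph{defining function} is positive in $M$ and vanishes on $\dM$ with nonzero differential. A metric $g^+$ on $M$ is \emph{conformally compact Einstein} if
\begin{equation}\label{einstein}
\Ric_{g^+}=-3g^+
\end{equation}
and $g_0=\rho_0^2g^+$ extends to a metric on $\overline M$ for some smooth defining function $\rho_0$. The metric $h$ that the \emph{compactification} $g_0$ induces on $\dM$ is its \emph{boundary metric}. The boundary regularity problem asks for a compactification that is as regular as $h$.

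For smooth $h$ and $g_0\in C^2$, Chru\'sciel, Delay, Lee and Skinner \cite{CDLS} solved the problem by studying the Einstein equation as a degenerate elliptic system. The results for $h\in C^{m,\alpha}$ rest on Anderson's idea \cite{A03} of using the Bach equation, in harmonic coordinates for a compactification of constant scalar curvature. In \cite[Theorem 2.3]{A10}, which corrects \cite{A03}, Anderson starts from $g_0\in W^{2,p}$, $p>4$. He considers a fourth order system of ten equations with twenty boundary conditions of order up to three, checks the complementing condition, and applies Morrey's theory of weak solutions. Helliwell \cite{H} extended the method to all even dimensions, assuming $g_0\in C^{3,\alpha}$ in dimension four.

Jin \cite{J} questioned whether $W^{2,p}$ is enough, and gave a proof for $g_0\in C^2$ with H\"older continuous scalar curvature. He works with a second order system for the metric and its Ricci tensor. The boundary values of the Ricci tensor are found by smoothing the metric and passing to a geodesic compactification. The iteration is started with intermediate Schauder estimates and a family of auxiliary boundary problems, and the defining function needs a further argument. A similar iteration through the curvature appears in recent work on compactness \cite{L}.

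The purpose of this paper is to give a simpler proof. The statement itself is not new.

\begin{theo}\label{main}
Let $(M,g^+)$ be a conformally compact Einstein $4$-manifold with a compactification $g_0$ of class $C^2$, or more generally of class $W^{2,p}$ with $p>4$. Suppose that its boundary metric $h$ is of class $C^{m,\alpha}$, where $m\ge2$ and $0<\alpha<1$. Then $\overline M$ has a $C^{m+1,\alpha}$ atlas, and a defining function $\tilde\rho$ of class $C^{m+1,\alpha}$ in this atlas, such that $\tilde g=\tilde\rho^2g^+$ is a $C^{m,\alpha}$ compactification with boundary metric $h$.

The new charts restrict to smooth charts of $\dM$. The change from the original coordinates is of class $W^{3,p}\subset C^{2,1-4/p}$. If $g_0\in C^2$, it is of class $C^{2,\lambda}$ for every $\lambda\in(0,1)$.
\end{theo}

\begin{rema}
Theorem \ref{main} contains the main theorem of \cite{J}, without its hypothesis on the scalar curvature, and confirms Anderson's $W^{2,p}$ statement. The atlas and $\tilde\rho$ do not depend on $(m,\alpha)$, so $\tilde g$ is smooth when $h$ is smooth.
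\end{rema}

We choose $g=\rho^2g^+$ scalar flat near $\dM$, and take as coordinates $x^0=\rho$ and three harmonic functions $x^i$. Put $s=\frac14\Delta\rho$. One derivative of $g$ is then gained in three steps.
\begin{enumerate}
\item The function $s$ solves a Neumann problem whose data involve only $s^2$ and the scalar curvature of $h$.
\item Each $g^{0\mu}$ solves a Neumann problem whose data contain no curvature.
\item The boundary values and the normal derivative of each $g^{ij}$ are now under control, and the Bach equation is a scalar Dirichlet problem of fourth order for it.
\end{enumerate}
We never restrict the curvature of $g$ to $\dM$, and there is no coupled system whose ellipticity must be checked. The defining function is regular because it is a coordinate.

Most of the formulas we use are known. The identities for the scalar-flat compactification in Lemma \ref{identities} appear, pointwise or in integrated form, in \cite{CLW} and \cite[Section 3]{L}; see also \cite{CG}. The problem in the first step is the local form of the integral identity of Chen, Lai and Wang \cite[Section 4]{CLW}. Neumann conditions for $g^{0\mu}$ in harmonic coordinates come from \cite{A03,AKKLT}, and charts containing a defining function are used in \cite{G}. What we add is the use of $s$ to separate the unknowns in the order above.

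Section \ref{sect2} constructs the compactification and the coordinates and derives the interior equations. Section \ref{sect3} gives the boundary conditions. Section \ref{sect4} recalls the classical Schauder theory and proves the theorem.

\section{Preliminaries}\label{sect2}

Greek indices run from $0$ to $3$ and Roman indices from $1$ to $3$. We write $\Delta=\operatorname{tr}\nabla^2$, and $S$ denotes scalar curvature. Fix $p>4$ with $g_0\in W^{2,p}(\overline M)$. The space $W^{1,p}$ is an algebra contained in $C^{0,1-4/p}$. For any $W^{2,p}$ metric on $\overline M$, the $L^p$ theory \cite[Theorems 9.15 and 9.19]{GT} gives the following.
\begin{itemize}
\item[(i)] $\Delta:W^{2,p}\cap W^{1,p}_0\to L^p$ is an isomorphism.
\item[(ii)] A function $v\in W^{2,p}$ with smooth boundary values is of class $W^{3,p}$ wherever $\Delta v$ is of class $W^{1,p}$, boundary points included.
\end{itemize}
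For (ii), note that the first order terms of $\Delta v$ lie in $W^{1,p}$ and can be moved to the right-hand side.

The $g^+$-harmonic charts of $M$ are of class $W^{3,p}$, and \eqref{einstein} makes $g^+$ smooth in them \cite{DK}. They form a smooth atlas of $M$, and smoothness in the interior will always refer to this atlas.

\subsection{The Scalar-Flat Compactification}

\begin{lemm}\label{gauge}
There are a collar $V$ of $\dM$ and a positive function $u\in W^{2,p}(\overline M)$, equal to $1$ on $\dM$, such that $g=u^2g_0$ is scalar flat in $V$. Both $g$ and $\rho=u\rho_0$ are smooth in $V\setminus\dM$.
\end{lemm}

\begin{proof}
Let $\chi$ be the characteristic function of $V$. We solve
\begin{equation}\label{ueq}
6\Delta_{g_0}u=\chi S_{g_0}u,\qquad u-1\in W^{2,p}\cap W_0^{1,p}.
\end{equation}
As $V$ shrinks, $\|\chi S_{g_0}\|_{L^p}$ tends to zero, and so does the norm of multiplication by $\chi S_{g_0}$ from $W^{2,p}$ to $L^p$. By (i), for a thin collar there is a solution with $\sup|u-1|<1$. Then $S_g=u^{-3}(S_{g_0}u-6\Delta_{g_0}u)=0$ in $V$. Since $g=\rho^2g^+$, this also reads $\Delta_{g^+}\rho=-2\rho$. Hence $\rho$ and $g$ are smooth in $V\setminus\dM$.
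\end{proof}

The boundary metric of $g$ is $h$. From now on all geometric quantities refer to $g$. Define
\[
s=\frac{|\nabla\rho|^2-1}{2\rho}.
\]

\begin{lemm}\label{identities}
In $V\setminus\dM$,
\begin{align}
\Delta\rho&=4s, & \nabla^2\rho&=sg-\tfrac12\rho\Ric,\label{hess}\\
ds&=-\tfrac12\Ric(\nabla\rho,\cdot), & \Delta s&=\tfrac14\rho|\Ric|^2.\label{seq}
\end{align}
Moreover $s\in W^{1,p}$ and $\rho\in W^{3,p}$ up to $\dM$, and
\begin{equation}\label{umbilic}
|\nabla\rho|=1,\qquad \nabla^2\rho=sg\qquad\text{at points of }\dM.
\end{equation}
\end{lemm}

\begin{proof}
The conformal transformation law for the Ricci tensor turns \eqref{einstein} into
\[
\rho\Ric+2\nabla^2\rho+(\Delta\rho-6s)g=0.
\]
Its trace is $\Delta\rho=4s$, and \eqref{hess} follows. Differentiating $|\nabla\rho|^2=1+2\rho s$ and using \eqref{hess} gives the formula for $ds$. Since $\Ric$ is trace free and divergence free, taking the divergence gives $\Delta s=-\frac12\la\Ric,\nabla^2\rho\ra=\frac14\rho|\Ric|^2$.

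Both $\Delta\rho$ and $\Ric$ are in $L^p$, so these formulas show that $s\in W^{1,p}$. Then $\rho\in W^{3,p}$ by (ii). In particular $s$ is continuous, so $|\nabla\rho|=1$ on $\dM$. The tensor $\rho\Ric=2(sg-\nabla^2\rho)$ is also continuous up to $\dM$. It vanishes there, because otherwise $|\Ric|\ge c/\rho$ near a boundary point, contradicting $\Ric\in L^p$.
\end{proof}

\subsection{The Coordinates Near the Boundary}\label{coords}

Take smooth functions $y^1,y^2,y^3$ on $\dM$ that form a chart near a given point. Let $x^i$ be the $g$-harmonic function on $\overline M$ with boundary values $y^i$, and put $x^0=\rho$. All four functions are $W^{3,p}$ near $\dM$. Their differentials are independent at the given point, since $d\rho\ne0$ annihilates $T\dM$. So they form a chart, and we may take its image to be $U=[0,\delta)\times D$. We identify $D$ with $\{0\}\times D$.

Function spaces on $U$ and $D$ are understood locally: the norms are finite on compact subsets, and compact subsets of $U$ may meet $D$. In the new chart the functions $g^{\mu\nu}=\la dx^\mu,dx^\nu\ra$ belong to $W^{2,p}(U)\subset C^1(U)$ and are smooth in $U\setminus D$. Also
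\begin{equation}\label{first}
\nabla^2x^\mu=-\Gamma^\mu_{\gamma\tau}\,dx^\gamma dx^\tau,\qquad
s=-\tfrac14g^{\gamma\tau}\Gamma^0_{\gamma\tau},\qquad
\Delta=g^{\mu\nu}\partial_\mu\partial_\nu+4s\,\partial_0 .
\end{equation}
Apply the Bochner formula
\[
\Delta\la dv,dw\ra=2\la\nabla^2v,\nabla^2w\ra+\la d\Delta v,dw\ra+\la dv,d\Delta w\ra+2\Ric(\nabla v,\nabla w)
\]
to the coordinate functions. Since $\Delta x^0=4s$, $\Delta x^i=0$ and $\Ric(\nabla x^0,\cdot)=-2\,ds$, we obtain
\begin{gather}
\Delta g^{00}=2|\nabla^2x^0|^2+4\la ds,dx^0\ra,\qquad
\Delta g^{0i}=2\la\nabla^2x^0,\nabla^2x^i\ra,\label{normal}\\
\Delta g^{ij}=2\la\nabla^2x^i,\nabla^2x^j\ra+2R^{ij}.\label{tangential}
\end{gather}
Here $R^{ij}=\Ric(\nabla x^i,\nabla x^j)$, and $\Delta$ acts on each component as on a function.

\subsection{The Bach Equation}

A $4$-dimensional metric that is conformal to an Einstein metric has vanishing Bach tensor \cite[Chapter 4]{B}. When $S=0$, this equation takes the form $\nabla^\mu\nabla_\mu\Ric=\Rm*\Ric$. Here and below $*$ denotes a bilinear expression whose coefficients are smooth functions of the $g_{\mu\nu}$. Expand the covariant derivatives in $U\setminus D$ and use the Leibniz rule to move every derivative off $\Ric$. This gives
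\[
\partial_\gamma\partial_\tau(g^{\gamma\tau}R^{ij})=\partial(\partial g*\Ric)+(\partial^2g+\partial g*\partial g)*\Ric .
\]
By \eqref{first} and \eqref{tangential}, $2R^{ij}=g^{\mu\nu}\partial_\mu\partial_\nu g^{ij}+\partial g*\partial g$. Therefore, for each pair $i,j$,
\begin{equation}\label{bach}
\partial_\gamma\partial_\tau\big(g^{\gamma\tau}g^{\mu\nu}\partial_\mu\partial_\nu g^{ij}\big)
=\partial_\gamma\partial_\tau Q^{\gamma\tau}+\partial_\gamma F^\gamma+f\qquad\text{in }U\setminus D,
\end{equation}
where
\[
Q=\partial g*\partial g,\qquad F=\partial g*\Ric,\qquad f=(\partial^2g+\partial g*\partial g)*\Ric .
\]

\section{The Boundary Conditions}\label{sect3}

By \eqref{umbilic}, the inward unit normal of $D$ is $N=\nabla\rho=\partial_0+g^{0l}\partial_l$. The second fundamental form $A=\nabla N|_{TD}$ equals $sh$, and its trace is $H=3s$. We say that $v\in W^{1,2}(U)$ solves $\Delta v=\phi$, $Nv=\psi$ \emph{weakly} if
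\begin{equation}\label{weak}
\int_U\big(\la dv,d\varphi\ra+\phi\varphi\big)\,dV_g=-\int_D\psi\varphi\,dV_h
\qquad\text{for all }\varphi\in C_c^\infty(U).
\end{equation}
The test functions need not vanish on $D$.

\begin{prop}\label{bc}
The function $s$ is a weak solution of
\begin{equation}\label{bcs}
\Delta s=\tfrac14\rho|\Ric|^2,\qquad Ns=\tfrac14S_h-\tfrac32s^2 .
\end{equation}
The following hold pointwise on $D$:
\begin{gather}
Ng^{00}=2s,\qquad Ng^{0i}=-2s\,g^{0i}-\Delta_hy^i,\label{bcn}\\
g^{ij}=h^{ij}+g^{0i}g^{0j},\qquad
Ng^{ij}=g^{i\mu}\partial_\mu g^{0j}+g^{j\mu}\partial_\mu g^{0i}-2s\,g^{ij}.\label{bct}
\end{gather}
\end{prop}

\begin{proof}
For $t>0$, the level set $D_t=\{x^0=t\}$ lies in the region where $g$ is smooth. Let $h_t$, $A_t$, $H_t$ be its metric, second fundamental form and mean curvature, and let $N_t=\nabla\rho/|\nabla\rho|$. By \eqref{seq} and the Gauss equation with $S=0$,
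\[
N_ts=-\tfrac12|\nabla\rho|\Ric(N_t,N_t)=\tfrac14|\nabla\rho|\big(S_{h_t}+|A_t|^2-H_t^2\big).
\]
Green's formula then gives
\[
\int_{\{x^0>t\}}\Big(\la ds,d\varphi\ra+\tfrac14\rho|\Ric|^2\varphi\Big)dV_g
=-\frac14\int_{D_t}\varphi\,|\nabla\rho|\big(S_{h_t}+|A_t|^2-H_t^2\big)\,dV_{h_t}.
\]
Let $t\to0$. The integrand on the left is integrable on $U$. Since $g\in C^1(U)$, we have $h_t\to h$ and $|\nabla\rho|(t,\cdot)\to1$ in $C^1(D)$, and $|A_t|^2-H_t^2\to-6s^2$ locally uniformly. The second derivatives of $h_t$ enter $S_{h_t}$ linearly, with coefficients depending only on $h_t$. After one integration by parts along $D_t$, the integral of $\varphi|\nabla\rho|S_{h_t}$ therefore contains only first derivatives, and it converges to $\int_D\varphi S_h\,dV_h$. This proves \eqref{bcs}.

Next, differentiating $g^{0\mu}=\la d\rho,dx^\mu\ra$ and using \eqref{umbilic} gives
\[
Ng^{0\mu}=s\,g^{0\mu}+\nabla^2x^\mu(N,N)\qquad\text{on }D.
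\]
For $\mu=0$ the last term is $s$. For $\mu=i$ it is determined by
\[
0=\Delta x^i=\nabla^2x^i(N,N)+\Delta_hy^i+H\,Nx^i,\qquad H\,Nx^i=3s\,g^{0i}.
\]
This proves \eqref{bcn}.

The first formula in \eqref{bct} is the splitting of $\la dx^i,dx^j\ra$ into tangential and normal parts. Finally, \eqref{umbilic} says that the Lie derivative of $g^{-1}$ along $\nabla\rho=g^{0\mu}\partial_\mu$ equals $-2s\,g^{-1}$ on $D$. The $ij$ component of this equation is the second formula in \eqref{bct}.
\end{proof}

\section{Proof of the Main Theorem}\label{sect4}

\subsection{The Schauder Theory}

We quote the classical local regularity theorem for a single linear equation in divergence form, with a Neumann or a Dirichlet condition. See \cite[Section 6.4]{M} and \cite[Section 9]{ADN}, and for part (a) also \cite[Chapter 3]{T}.

\begin{lemm}\label{schauder}
Let $r\ge0$ be an integer and $0<\beta<1$. Let $(a^{\mu\nu})$ be a symmetric positive definite matrix, and suppose that $a^{\mu\nu},G^\nu,G^{\gamma\tau}\in C^{r,\beta}(U)$.
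\begin{itemize}
\item[(a)] If $v\in W^{1,2}(U)$ and $\int_U(a^{\mu\nu}\partial_\mu v-G^\nu)\,\partial_\nu\varphi\,dx=0$ for all $\varphi\in C_c^\infty(U)$, then $v\in C^{r+1,\beta}(U)$.
\item[(b)] If $v\in W^{2,2}(U)$ satisfies
\[
\partial_\gamma\partial_\tau(a^{\gamma\tau}a^{\mu\nu}\partial_\mu\partial_\nu v)=\partial_\gamma\partial_\tau G^{\gamma\tau}
\]
in the sense of distributions in $U\setminus D$, with $v|_D\in C^{r+2,\beta}(D)$ and $\partial_0v|_D\in C^{r+1,\beta}(D)$, then $v\in C^{r+2,\beta}(U)$.
\end{itemize}
\end{lemm}

Newtonian potentials put lower order terms into this form. Fix $0<\beta\le1-4/p$ and set
\[
E_1=L^p(U),\qquad E_r=C^{r-2,\beta}(U)\quad(r\ge2).
\]
Near any point of $U$,
\begin{equation}\label{potential}
\text{every }\phi\in E_r\text{ can be written as }\phi=\partial_\mu G^\mu\text{ with }G\in C^{r-1,\beta}\cap W^{1,p}.
\end{equation}
Indeed, cut $\phi$ off, extend it to $\mathbb R^4$ in the same class with compact support, and let $G$ be the gradient of its Newtonian potential. In the same way, every $\phi\in L^{p/2}$ is locally the divergence of a field in $W^{1,p/2}\subset L^p$.

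\begin{lemm}\label{neumann}
Let $r\ge1$ and $g\in C^{r-1,\beta}(U)$. If $v$ solves $\Delta v=\phi$, $Nv=\psi$ weakly, with $\phi\in E_r$ and $\psi\in C^{r-1,\beta}(D)$, then $v\in C^{r,\beta}(U)$.
\end{lemm}

\begin{proof}
Work locally. Write $\phi\sqrt{\det g}=\partial_\mu G^\mu$ by \eqref{potential}. Let $\omega=\psi\sqrt{\det h}-G^0|_D$, extended so that it does not depend on $x^0$. Since $\int_D\omega\varphi=-\int_U\omega\,\partial_0\varphi$, equation \eqref{weak} becomes
\[
\int_U\big(\sqrt{\det g}\;g^{\mu\nu}\partial_\mu v-G^\nu-\omega\,\delta_0^\nu\big)\,\partial_\nu\varphi\,dx=0 .
\]
Now apply Lemma \ref{schauder}(a).
\end{proof}

\subsection{The Regularity of the Metric}

\begin{prop}\label{metric}
In each chart of Section \ref{coords}, $g\in C^{m,\alpha}(U)$.
\end{prop}

\begin{proof}
Let $\beta=\min\{\alpha,1-4/p\}$, so that $g\in W^{2,p}\subset C^{1,\beta}$. Suppose that $g\in C^{k,\beta}$ for some $1\le k\le m-1$. We show that $g\in C^{k+1,\beta}$. By \eqref{first} and \eqref{hess}, the hypothesis gives
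\[
s,\ \nabla^2x^\mu,\ \rho\Ric\in C^{k-1,\beta},\qquad \partial^2g,\ \Ric\in E_k .
\]

\emph{Step 1: $s\in C^{k,\beta}$.} In \eqref{bcs}, the source $\frac14\la\rho\Ric,\Ric\ra$ lies in $E_k$. The Neumann datum lies in $C^{k-1,\beta}(D)$, because $S_h\in C^{m-2,\alpha}$. Apply Lemma \ref{neumann} with $r=k$.

\emph{Step 2: $g^{0\mu}\in C^{k+1,\beta}$.} By Step 1, the right-hand sides of \eqref{normal} lie in $C^{k-1,\beta}=E_{k+1}$. Those of \eqref{bcn} lie in $C^{k,\beta}(D)$, because $\Delta_hy^i\in C^{m-1,\alpha}$. Since $g^{0\mu}\in W^{2,p}$, it also solves this Neumann problem weakly. Apply Lemma \ref{neumann} with $r=k+1$.

\emph{Step 3: $g^{ij}\in C^{k+1,\beta}$.} By \eqref{bct} and the first two steps,
\[
g^{ij}|_D\in C^{k+1,\beta}(D),\qquad
\partial_0g^{ij}|_D=Ng^{ij}-g^{0l}\partial_lg^{ij}\in C^{k,\beta}(D).
\]
In \eqref{bach} we have $Q\in C^{k-1,\beta}$ and $F\in E_k$. Also $f\in L^{p/2}$ if $k=1$, and $f\in E_k$ if $k\ge2$. In both cases $f$ is locally the divergence of a field in $E_k$, which we add to $F$. Applying \eqref{potential} to each $F^\gamma$, we write the right-hand side of \eqref{bach} locally as $\partial_\gamma\partial_\tau G^{\gamma\tau}$ with $G\in C^{k-1,\beta}$. Apply Lemma \ref{schauder}(b) with $r=k-1$ and $a^{\mu\nu}=g^{\mu\nu}$.

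By induction, $g\in C^{m,\beta}(U)$. In particular $g\in W^{2,q}(U)$ for every finite $q$. We may therefore repeat the induction in the same chart with $p$ so large that $\beta=\alpha$.
\end{proof}

\subsection{The Atlas and the Defining Function}

\begin{proof}[Proof of Theorem \ref{main}]
Take the charts of Section \ref{coords} together with the $g^+$-harmonic charts of $M$. All transition maps are smooth away from $\dM$. Two boundary charts $x$ and $\hat x$ share the coordinate $\rho$. The function $\hat x^i$ is $C^2$ in the chart $x$, has smooth boundary values, and satisfies
\[
(g^{\mu\nu}\partial_\mu\partial_\nu+4s\,\partial_0)\,\hat x^i=0 .
\]
The coefficients are $C^{m-1,\alpha}$ by Proposition \ref{metric}, so $\hat x^i\in C^{m+1,\alpha}$ by \cite[Section 6.4]{GT}. Thus the atlas is $C^{m+1,\alpha}$. By construction it restricts to smooth charts of $\dM$ and is $W^{3,p}$ with respect to the original atlas.

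Let $0\le\zeta\le1$ be smooth in the interior, supported in $V$ and equal to $1$ near $\dM$, and put $\tilde\rho=\zeta\rho+1-\zeta$. This defining function is smooth in the interior and equals the coordinate $x^0$ near $\dM$, so it is $C^{m+1,\alpha}$. The metric $\tilde g=\tilde\rho^2g^+$ is smooth in the interior and equals $g$ near $\dM$. Hence it is $C^{m,\alpha}$, with boundary metric $h$.

Finally, suppose that $g_0\in C^2$. Then the right-hand side of \eqref{ueq} is bounded, so $u$ and $g$ are $W^{2,q}$ in the original atlas for every finite $q$. Section \ref{sect2} now shows that the same charts are $W^{3,q}$ for every finite $q$, and so $C^{2,\lambda}$ for every $\lambda\in(0,1)$.
\end{proof}

\end{document}
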